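# Exact convergence of totally asynchronous block primal–dual iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hendrickson and Hale proved that their asynchronous block primal–dual method converges up to a non-vanishing "asynchrony penalty", provided the primal agents agree on the dual variable. We show that the same update laws converge linearly to the exact saddle point, with no agreement and no bound on delays, if each dual agent completes one round trip between its updates. The step size is constant and independent of the delays. Under their original protocol, a much larger step suffices and the regularization can be removed too. We also prove sharpness: no part of the round-trip condition can be dropped, and under that condition alone the largest safe step for $N$ dual agents is $e^{-\Theta(N)}$.

## 1. Setting and previous results

Consider
$$\min f(x)\quad\text{subject to}\quad g(x)\le0,\quad x\in X=X_1\times\dots\times X_{N_p}\subset\mathbb R^n .$$
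Here $f$ and the components of $g$ are convex and $C^2$, the $X_i$ are compact and convex, and some $\bar x\in X$ has $g(\bar x)<0$. Split $g$ into $N$ blocks $g_1,\dots,g_N$. For $\delta\ge0$ let
$$\mathcal L(x,\mu)=f(x)+\langle\mu,g(x)\rangle-\tfrac\delta2\|\mu\|^2 .$$
Multipliers lie in $Y=\prod_cY_c$, where $Y_c=\{\mu_c\ge0:\|\mu_c\|_1\le B\}$. The constant $B$ is at least $f(\bar x)-\min_Xf$ divided by the smallest entry of $-g(\bar x)$, so $Y$ contains every optimal multiplier. Let $D_X=\operatorname{diam}X$, and let $M>0$ bound $\|\nabla g\|$ on $X$.

In the method of [1], primal agent $i$ and dual agent $c$ execute
$$x_i\leftarrow h_i(x^i,\mu^i):=\Pi_{X_i}[x_i-\gamma\nabla_{x_i}\mathcal L(x^i,\mu^i)],\qquad
\mu_c\leftarrow\Pi_{Y_c}[\mu_c+\rho(g_c(x^c)-\delta\mu_c)].$$
Superscripts denote local copies, which may be outdated.

Time is discrete. An update at time $k$ produces the owner's value at time $k+1$. A copy held at time $k$ is the owner's value at some time $\le k$, called its *time stamp*. Time stamps are nondecreasing and otherwise arbitrary. An agent's own block, and any block it does not need, is regarded as current. Every dual agent updates infinitely often.

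We assume the following for all $\mu\in Y$, except that Theorem 1(b) drops (C).

* **(A)** $\mathcal L(\cdot,\mu)$ is $\beta$-strongly convex.
* **(C)** $h(\cdot,\mu)$ is a $q$-contraction, $q<1$, in a block-maximum norm $|x|=\max_i|x_i|_i$ with $|x|\le\|x\|\le\chi|x|$.

These are the two consequences of diagonal dominance used in [1], with $q=1-\gamma\beta$ and $\chi=\sqrt n$. The derivation of (C) in [1, Lemmas 2–3] needs $\Pi_X$ to be nonexpansive in the maximum norm, as it is for boxes.

Write $(\hat x_\delta,\hat\mu_\delta)$ for the saddle point. For $\delta=0$, the point $\hat x_0$ solves the original problem and the multiplier need not be unique.

**The theorem we improve.** Hendrickson and Hale [1, Theorem 3] assume that $\delta>0$, that $\rho<2\delta/(\delta^2+2)$, and that the primal agents agree on $\mu$. They prove
$$\|x^i-\hat x_\delta\|^2\le 2nD_X^2q^{2\,\mathrm{ops}}+\tfrac{2M^2}{\beta^2}q_d^{\min_ct_c}\|\mu(0)-\hat\mu_\delta\|^2+C_1q^{2K}+C_2q^K+C_3 .$$
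Here $q_d=(1-\rho\delta)^2+2\rho^2$, and $t_c$ counts the updates of dual agent $c$. The counter ops records the primal cycles completed with the current dual vector, and $K$ is its least value among the primal blocks used in dual updates.

The last three terms do not decay with time. Since $q_d-\rho^2\ge1/(1+\delta^2)$ and $1-q_d\le\delta^2/(\delta^2+2)$, the asynchrony penalty satisfies
$$C_3=\frac{2NM^4D_X^2(q_d-\rho^2)}{\beta^2(1-q_d)}\ \ge\ \frac{2NM^4}{\beta^2\delta^2}D_X^2 .$$
So for small $\delta$ the bound exceeds the trivial bound $D_X^2$.

**Other results.** Hale, Nedić and Egerstedt [2] use one central dual agent and show that unrestricted dual disagreement can prevent convergence. The follow-up [3] to [1] assumes bounded delays, as do the splitting methods [4, 5].

For separable problems, asynchronous dual ascent converges exactly if delays are at most $Q$ and the step is $O(1/Q)$ [6, 7]. It is noted in [7] that, in that model, no fixed step works for all $Q$.

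Results for unbounded delays require the whole iteration to be a maximum-norm contraction or monotone [8], or steps that depend on the delays or their distribution [9, 10], or randomly sampled blocks [11], or workers that each estimate the full gradient [12]. We know of no earlier exact convergence theorem for this iteration on the problem class of [1] with unbounded delays and a constant step.

## 2. New results

Partition the primal agents into *clusters* so that $f$ and $g$ are sums of functions that each involve one cluster. A single cluster is always allowed. Attach dual agent $c$ to every cluster on which $g_c$ depends, and attach any remaining cluster to an arbitrary dual agent.

An interval $[a,b]$ is a *cycle* for a cluster $Q$ if every copy $x^i_j(b)$ with $i,j\in Q$ was produced by an update at a time $\ge a$. An interval containing a cycle is a cycle.

**Round-trip condition (R).** Whenever $k'<k$ are consecutive update times of a dual agent $c$:

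* **(R1)** by time $k$, the primal agents have received the value of $\mu_c$ produced at time $k'$;
* **(R2)** $[k'+1,k]$ is a cycle for each cluster attached to $c$;
* **(R3)** the copies that $c$ uses at time $k$ have time stamps greater than $k'$.

Under (R), primal agents never wait, and no dual agent waits for another dual agent or its messages. Primal agents may disagree about $\mu$ for arbitrarily long. One dual agent may update arbitrarily often during another's round trip. For separable problems, (R) is a local rule: send the new multiplier and wait for one response from each agent in the constraint.

Let $t_0=0$, and let $t_{e+1}$ be the first time such that every dual agent updates in the *epoch* $[t_e,t_{e+1})$. Put
$$E(k)=\max\{e:t_e\le k\},\qquad L=\delta+\chi M^2/\beta,\qquad\kappa=L/\delta,$$
$$\operatorname{err}(k)=\max_i\|x^i(k)-\hat x_\delta\|^2+\|\mu(k)-\hat\mu_\delta\|^2 .$$
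Epochs must replace the update counts of [1]. Many updates by one agent followed by many updates by another amount to only one Gauss–Seidel sweep.

**Theorem 1 (no penalty, no agreement).** Let $\delta>0$ and assume (R).

**(a)** If
$$0<\rho\delta\le\frac{(1-q)^2}{9N(512\kappa^2)^{N+1}},\tag{1}$$
then
$$\operatorname{err}(k)\le C\,e^{-\rho\delta E(k)/32}\quad\text{for all }k,$$
where $C$ depends only on the problem data.

**(b)** Drop (C) and use a single cluster. Suppose each primal update uses primal copies with time stamps later than that agent's previous update. Then the same bound holds, with $x(k)$ in place of $x^i(k)$, for $\gamma\le\gamma_0$ and $\rho\le\rho_0(\gamma)$. These thresholds are positive and independent of the delays.

Part (b) needs no diagonal dominance.

The protocol of [1] is stricter than (R). Call a primal update *up to date* if it uses the latest version of every dual block.

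**Condition (S).** Whenever some dual agents update, the primal copies they use, and all primal copies held by primal agents, were produced by up-to-date updates made after the preceding dual update of any agent.

Steps 5–7 of the algorithm in [1] give (S) whenever $K\ge1$. Also, (S) implies (R).

**Theorem 2 (the original protocol).** Let $\delta\ge0$, assume (S), and let
$$0<\rho\le\frac{(1-q)^2}{6\sqrt N\,L}.\tag{2}$$

**(a)** If $\delta>0$ and epoch $e$ contains $\ell_e$ dual update times, then
$$\operatorname{err}(k)\le C\prod_{e<E(k)}\Big(1+\frac{\rho\delta}{A_e}\Big)^{-1},\qquad A_e=\min\{17N+\ell_e,\ 4(3\kappa)^{2N}\},$$
with $C$ independent of the execution.

**(b)** If $\delta=0$, then every $x^i(k)$ converges to the solution of the original, unregularized problem.

Thus one primal cycle per dual update removes all three error terms of [1]. For small $\delta$, condition (2) covers every step size allowed in [1]. For large $\delta$ it is more restrictive.

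The exponential dependence on $N$ in (1) is unavoidable.

**Theorem 3.** There are absolute constants $\delta,M,N_0>0$ with the following property. Let $N\ge N_0$ and $e^{-N/10}\le\rho\le1$. Then there is a problem with $f=\frac12\|x\|^2$, a polytope $X\subset\mathbb R^{N+1}$, one primal agent, and $N$ scalar linear constraints with $\|\nabla g\|=M$, such that for every $\gamma\in(0,1)$ some execution satisfying (R) is periodic and nonconstant.

These problems have $\beta=\chi=1$ and $q=1-\gamma$. For fixed $\gamma$, Theorems 1 and 3 therefore place the step-size threshold for this class at $e^{-\Theta(N)}$.

**Proposition 4.** If any one of (R1), (R2), (R3) is omitted, convergence can fail for every $\rho$ satisfying (2), however small. In particular, the algorithm of [1] can fail to converge when $K=0$.

**Methods.** The main tool is a Lyapunov function that takes a maximum over all subsets of agents. Arguments over subsets of indices are familiar from unrestricted products of projections [13, 14], and Lyapunov terms that pay for staleness appear in [9, 10]. The lower bound designs a trajectory first and then fits a problem to it, as in [15]. Moving far at little cost through many small steps is also the mechanism of [16].

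## 3. Preliminaries

Let $\hat x(\mu)=\arg\min_X\mathcal L(\cdot,\mu)$. Let $F(\mu)=-\mathcal L(\hat x(\mu),\mu)+\text{const}$, normalized so that $\min_YF=0$. By Danskin's theorem, $\nabla F(\mu)=\delta\mu-g(\hat x(\mu))$. Applying (A) to $\mathcal L(\cdot,\mu')$ gives
$$F(\mu')\ge F(\mu)+\langle\nabla F(\mu),\mu'-\mu\rangle+\tfrac\delta2\|\mu'-\mu\|^2+\tfrac\beta2\|\hat x(\mu')-\hat x(\mu)\|^2.\tag{3}$$
Adding (3) to the same inequality with $\mu,\mu'$ exchanged shows that $\hat x$ is $(M/\beta)$-Lipschitz. Hence $\nabla F$ is $L$-Lipschitz. Taking $\mu=\hat\mu_\delta$ in (3) shows that
$$\tfrac\delta2\|\mu'-\hat\mu_\delta\|^2+\tfrac\beta2\|\hat x(\mu')-\hat x_\delta\|^2\le F(\mu').\tag{4}$$

In the rest of this section and in Section 4, $F$ may be any $\sigma$-strongly convex function with $L$-Lipschitz gradient and minimum $0$ on a product $Y$ of $N$ compact convex sets.

Let $\operatorname{res}_c(z)$ be the distance from $-\nabla_cF(z)$ to the normal cone of $Y_c$ at $z_c$. If $z'$ differs from $z$ only in a set $S$ of blocks and $Z^2=\sum_{c\in S}\operatorname{res}_c(z)^2$, then
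$$F(z')\ge F(z)-Z\|z'-z\|+\tfrac\sigma2\|z'-z\|^2\ge F(z)-Z^2/(2\sigma).\tag{5}$$

Consider a step $y\to y+p$ that replaces $y_c$ by $\Pi_{Y_c}[y_c-\rho u_c]$ for $c$ in a set $S$, where $\rho L\le\frac12$. On those blocks, $-p/\rho-u$ is normal at the new point, so $\langle u,p\rangle\le-\|p\|^2/\rho$. Let $z\in Y$ agree with $y$ on $S$, and put $e=u-\nabla_SF(z)$. Smoothness and $\|e\|\|p\|\le\rho\|e\|^2+\|p\|^2/(4\rho)$ give
$$F(z+p)\le F(z)-\|p\|^2/(2\rho)+\rho\|e\|^2.\tag{6}$$
Also, if $c\in S$ and $z'_c=y_c+p_c$, then
$$\operatorname{res}_c(z')\le\|p\|/\rho+\|e\|+L\|z'-z\|.\tag{7}$$
Both (6) and (7) hold for $\sigma=0$ as well.

## 4. Block descent with unbounded delays

Let $y^0,y^1,\dots$ be a finite or infinite sequence in $Y$. Step $s$ leads from $y^s$ to $y^{s+1}$ and replaces a single block $c=c_s$ by $\Pi_{Y_c}[y^s_c-\rho u_s]$. Let $I_c(s)$ be the set of $r\in\{0,\dots,s\}$ such that none of the steps $r,\dots,s-1$ updates $c$. A *sweep* is a run of consecutive steps that updates every block.

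**Lemma 5.** Let $\sigma>0$, $\kappa=L/\sigma$, $\Lambda=512\kappa^2$ and $\rho\sigma\le1/(N\Lambda^{N+1})$. Let $\Gamma>0$ and $a_0=\Gamma/(8\Lambda^N)$. Suppose that:

1. $F(y^s)\le\Gamma$ for all $s$.
2. For all $s\ge s_0$ and $z\in Y$,
$$\|u_s-\nabla_{c_s}F(z)\|\le L\max_{r\in I_{c_s}(s)}\|y^r-z\|+\sqrt{\sigma a_0}.$$

Then $\|y^{s+1}-y^s\|\le2\sqrt{\rho\Gamma}$ for $s\ge s_0$. Moreover, $F(y^s)\le\Gamma/4$ whenever steps $s_0,\dots,s-1$ contain $\lceil42/(\rho\sigma)\rceil$ disjoint sweeps.

**Proof.** The set $\{F\le\Gamma\}$ has diameter at most $D=\sqrt{8\Gamma/\sigma}$. Put $\lambda=4\rho L^2$ and $a_j=\Lambda^ja_0$, so that $a_N=\Gamma/8$. The bound on $\rho$ gives
$$\lambda ND^2\le a_0,\qquad N\rho L\kappa\le\tfrac12 .$$
For $s\ge s_0$, apply (6) with $z=y^s$. Here $\|e\|\le2LD$, so $\rho\|e\|^2\le a_0$. This gives the bound on the step length, and also
$$F(y^{s+1})\le F(y^s)+a_0.\tag{8}$$

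*The Lyapunov function.* For $S\subseteq\{1,\dots,N\}$, minimize $F$ over the points that agree with $y^s$ outside $S$. Call the minimizer $z_S(s)$ and the minimum $F_S(s)$. Define
$$\phi_S(s)=F_S(s)+a_{|S|}+\lambda\sum_{c\notin S}\Big[\max_{r\in I_c(s)}\|y^r-z_S(s)\|^2-\frac{6a_{|S|}}\sigma\Big]_+,\qquad W(s)=\max_S\phi_S(s).$$
The last term of $\phi_S$ lies in $[0,a_0]$ and vanishes when $|S|=N$. Consequently,
$$\phi_S(s)\le F_S(s)+a_N,\qquad \max\{F(y^s)+a_0,\ a_N\}\le W(s)\le\Gamma+a_N .$$

*Claim.* Let $s\ge s_0$, $w\ge W(s)$ and $\phi_S(s+1)>w-a_0$. Write $j=|S|$, $c=c_s$, $p=y^{s+1}-y^s$, $z=z_S(s)$ and $z'=z_S(s+1)$. If $c\in S$, then $\phi_S(s+1)=\phi_S(s)$. If $c\notin S$, put $e=u_s-\nabla_cF(z)$ and $\omega_s=2\|p\|/\rho+\|e\|$. Then
$$\|z'-z\|\le\kappa\|p\|,\qquad\omega_s^2\ge1008\kappa^2\sigma a_j,\qquad\phi_S(s+1)\le\phi_S(s)-\rho\omega_s^2/18.\tag{9}$$

To prove this, note that $F_S(s+1)>w-3a_j$, while $F(y^{s+1})\le w$ by (8). Strong convexity gives
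$$\|y^{s+1}-z'\|^2\le6a_j/\sigma .$$
So the new iterate contributes nothing to any bracket in $\phi_S(s+1)$. If $c\in S$, then $z'=z$ and $\phi_S$ is unchanged.

Now let $c\notin S$. Optimality of $z$ and $z'$ in the blocks of $S$ gives
$$\sigma\|z'-z\|^2\le\langle\nabla_cF(z')-\nabla_cF(z),p_c\rangle\le L\|z'-z\|\|p\|,$$
which is the first inequality of (9). By (7), it follows that $\operatorname{res}_c(z')\le\omega_s$.

Next, $F_{S\cup\{c\}}(s+1)=F_{S\cup\{c\}}(s)\le w-a_{j+1}$. The residuals of $z'$ vanish on $S$, so (5) yields
$$\omega_s^2\ge2\sigma\big(F_S(s+1)-F_{S\cup\{c\}}(s+1)\big)\ge2\sigma(\Lambda-3)a_j\ge1008\kappa^2\sigma a_j .$$

For the third inequality, we bound each change in $\phi_S$.

* By (6), $F_S(s+1)\le F(z+p)\le F_S(s)-\|p\|^2/(2\rho)+\rho\|e\|^2$.
* The bracket of $c$ becomes zero, because $I_c(s+1)=\{s+1\}$. Put $d=\max_{r\in I_c(s)}\|y^r-z\|$. Hypothesis 2 gives $\|e\|^2\le2L^2d^2+2\sigma a_0$. So this lowers $\phi_S$ by at least $\lambda(d^2-6a_j/\sigma)\ge2\rho\|e\|^2-28\rho\kappa^2\sigma a_j$.
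* Every other bracket grows by at most $2D\|z'-z\|\le D\kappa\rho\omega_s$.

Therefore
$$\phi_S(s+1)-\phi_S(s)\le-\rho\big(\tfrac12\|p/\rho\|^2+\|e\|^2\big)+28\rho\kappa^2\sigma a_j+\lambda ND\kappa\rho\omega_s .$$
The first term is at most $-\rho\omega_s^2/9$ by Cauchy–Schwarz. The second is at most $\rho\omega_s^2/36$. So is the third, since $\lambda ND\kappa\le\kappa a_0/D\le\kappa\sqrt{\sigma a_0}/8\le\omega_s/36$. This proves the claim. Taking $w=W(s)$ shows that $W$ is nonincreasing from $s_0$ on.

*Progress in a sweep.* Let steps $s_1,\dots,s_2-1$ be a sweep with $s_1\ge s_0$, and put $\Delta=W(s_1)-W(s_2)$. We show that
$$W(s_2)-a_N\le19\Delta/(\rho\sigma).\tag{10}$$
If $\Delta\ge a_0$, the right side exceeds $\Gamma$ and we are done.

Otherwise choose $S$ with $\phi_S(s_2)=W(s_2)$. By backward induction, the claim applies to $S$ at every step of the sweep, with $w=W(s_1)$. Summing over the steps with $c_s\notin S$ gives $\rho\sum\omega_s^2\le18\Delta$. By (9), the total distance $\ell$ travelled by $z_S$ during the sweep satisfies
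$$\ell\le\frac{\kappa\rho}2\sum\omega_s\le\frac{9\Delta}{\sqrt{1008\,\sigma a_0}},$$
so $\ell^2\le\Delta/\sigma$. For $c\notin S$, let $s(c)$ be its last update in the sweep. By (7), $\operatorname{res}_c(z_S(s_2))\le\omega_{s(c)}+L\ell$. Hence (5) gives
$$W(s_2)-a_N\le F_S(s_2)\le\frac1\sigma\Big(\frac{18\Delta}\rho+NL\kappa\Delta\Big)\le\frac{19\Delta}{\rho\sigma}.$$

By (10), each sweep divides $W-a_N$ by at least $1+\rho\sigma/19\ge e^{\rho\sigma/20}$. After the stated number of sweeps, $F\le W\le\Gamma/8+e^{-2.1}\Gamma\le\Gamma/4$. ∎

## 5. Proof of Theorem 1

### Primal tracking

Define the nonincreasing function
$$\xi(k)=\sup_{k'\ge k}\max_i|x^i(k')-\hat x(\mu(k'))|\le D_X .$$
Say that *dual steps are bounded by $P$ from time $a$* if each dual agent's last step before time $a$, and all its later steps, have length at most $P$.

**Lemma 6.** If dual steps are bounded by $P$ from time $a$, and $[a,b]$ is a cycle for every cluster, then $\xi(b)\le q\xi(a)+3\vartheta$, where $\vartheta=M\sqrt NP/\beta$.

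**Proof.** Copies from other clusters are current by convention, so it suffices to consider $x^i_j(k)$ with $k\ge b$ and $i,j$ in one cluster $Q$. This copy equals $h_j(x^j(k'),\mu^j(k'))$, where $k'\ge a$ is the time at which it was produced.

The interval $[k'+1,k]$ is not a cycle for $Q$. By (R2), each dual agent attached to $Q$ therefore updates at most once in $[k',k]$. By (R1), $\mu^j(k')$ differs from $\mu(k')$ by at most one step in each block.

Since $\hat x_Q$ depends only on the attached multipliers, $\hat x_Q(\mu^j(k'))$ is within $\vartheta$ of $\hat x_Q(\mu(k'))$ and within $2\vartheta$ of $\hat x_Q(\mu(k))$. By (C),
$$|x^i_j(k)-\hat x_j(\mu(k))|_j\le q(\xi(a)+\vartheta)+2\vartheta.\qquad∎$$

### Part (a)

List the dual updates in time order, breaking ties arbitrarily. This gives a sequence $y^s$ of single-block steps that contains every $\mu(k)$. We use Lemma 5 with $\sigma=\delta$, and put $\eta(\Gamma)=\sqrt{\delta\Gamma/(8\Lambda^N)}$.

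Let $\mathcal H(e,\Gamma)$ be the statement that $F(y^s)\le\Gamma$ from time $t_e$ on and $\chi M\xi(t_e)\le\eta(\Gamma)$. It holds for $e=0$ with
$$\Gamma_0=\max\{\max_YF,\ 8\Lambda^N\chi^2M^2D_X^2/\delta\}.$$
Let $E_*=1+\lceil42/(\rho\delta)\rceil\le43/(\rho\delta)$. We show that $\mathcal H(e,\Gamma)$ implies $\mathcal H(e+E_*,\Gamma/4)$.

Restart the index $s$ at time $t_e$. A dual update at a time $k\ge t_{e+1}$ uses $u_s=\delta\mu_c(k)-g_c(x^c(k))$. By (R3), each block of $x^c(k)$ is a block of some $x(k')$, where $k'\ge t_e$ and $\mu(k')=y^r$ with $r\in I_c(s)$. Thus for every $z\in Y$,
$$\|u_s-\nabla_cF(z)\|\le\delta\|y^s-z\|+\chi M\Big(\xi(t_e)+\frac M\beta\max_{r\in I_c(s)}\|y^r-z\|\Big)\le L\max_{r\in I_c(s)}\|y^r-z\|+\eta(\Gamma).$$
So Lemma 5 applies, with $s_0$ corresponding to time $t_{e+1}$. Every epoch is a sweep, so $F\le\Gamma/4$ from time $t_{e+E_*}$ on. Also, dual steps are bounded by $P=2\sqrt{\rho\Gamma}$ from time $t_{e+2}$.

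By (R2), any two consecutive epochs form a cycle for every cluster. Apply Lemma 6 a total of $j=\lfloor(E_*-2)/2\rfloor$ times. By (1), $j\ge2/(1-q)$, so $q^j\le\frac14$. Using (1) again,
$$\chi M\xi(t_{e+E_*})\le\frac{\eta(\Gamma)}4+\frac{6L\sqrt{N\rho\Gamma}}{1-q}\le\frac{\eta(\Gamma)}2=\eta(\Gamma/4).\tag{11}$$
This completes the induction.

At time $k$ we may therefore take $\Gamma=\Gamma_04^{-\lfloor E(k)/E_*\rfloor}\le4\Gamma_0e^{-\rho\delta E(k)/32}$. By (4),
$$\|\mu(k)-\hat\mu_\delta\|^2\le2\Gamma/\delta,\qquad\|x^i(k)-\hat x_\delta\|\le\eta(\Gamma)/M+\sqrt{2\Gamma/\beta}.\qquad∎$$

### Part (b)

Only Lemma 6 used (C), so we replace it. Use Euclidean block norms and $\chi=\sqrt{N_p}$. Let
$$\pi(x,\mu)=\big(\mathcal L(x,\mu)-\mathcal L(\hat x(\mu),\mu)\big)^{1/2}\ge\sqrt{\beta/2}\,\|x-\hat x(\mu)\|.$$
Since $\|\nabla_\mu\pi^2\|=\|g(x)-g(\hat x(\mu))\|\le M\sqrt{2/\beta}\,\pi$, the function $\pi$ is uniformly Lipschitz in $\mu$.

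List the primal updates one block at a time. Redefine $\xi(k)$ as the supremum of $\sqrt{2/\beta}\,\pi(x,\mu(k'))$ over $k'\ge k$ and over the listed iterates $x$ from $x(k')$ to $x(k'+1)$. This is bounded in terms of the problem data, and it dominates $\|x(k')-\hat x(\mu(k'))\|$ for $k'\ge k$.

Let $L_x$ be a Lipschitz constant of $\nabla_x\mathcal L(\cdot,\mu)$ for all $\mu\in Y$. Choose $\gamma_0$ to satisfy the step condition of Lemma 5 with $N_p$ blocks, modulus $\beta$ and Lipschitz constant $\sqrt{N_p}L_x$. Put $j_*=1+\lceil42/(\gamma\beta)\rceil$.

Suppose dual steps are bounded by $P$ from time $a$, and $[a,b]$ consists of $j_*$ consecutive cycles. Fix $k\ge b$. Going backward from $k$, take $j_*$ consecutive cycles, each as short as possible. They form a window inside $[a,k]$. By (R2), each contains at most one update of each dual agent. So all dual vectors and dual copies in the window are within $(j_*+1)\sqrt NP$ of $\mu(k)$.

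Apply Lemma 5 to the function $\pi(\cdot,\mu(k))^2$ and the primal updates in this window, with $\sqrt\Gamma=\sqrt{\beta/2}\,\xi(a)+C'P$. For a large enough $C'$, depending only on the data and $\gamma$, hypothesis 1 holds. Hypothesis 2 then holds after the first cycle, by the assumption on primal time stamps. Every cycle contains a sweep, so
$$\xi(b)\le\xi(a)/2+C''P .$$

Now repeat the proof of (a), enlarging $\Gamma_0$ to cover the new $\xi(0)$. After $2+4j_*$ epochs, $\chi M\xi\le\eta(\Gamma)/4+4\chi MC''\sqrt{\rho\Gamma}$. For small $\rho$, Lemma 5 applies to the dual sequence, $2+4j_*\le E_*$, and this bound is at most $\eta(\Gamma)/2$. This replaces (11). ∎

## 6. Proof of Theorem 2

Let $k_1<k_2<\cdots$ be the dual update times, and let $k_0=-1$. Write $\mu^s$ for the value of $\mu(k)$ on $(k_s,k_{s+1}]$, and $p_s=\mu^{s+1}-\mu^s$. Define
$$r_0=D_X,\qquad r_{s+1}=qr_s+\frac{2\vartheta_s}{1-q},\qquad\vartheta_s=\frac M\beta\|p_s\|.$$

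We claim that every block held or produced by a primal agent during $(k_s,k_{s+1}]$ is within $r_s$ of the corresponding block of $\hat x(\mu^s)$. We also claim that blocks produced there by up-to-date updates are within $qr_s$.

This is clear for $s=0$. Suppose it holds for $s$. By (S) and the monotonicity of time stamps, a block held during the next interval was produced either in that interval or by an up-to-date update in the preceding one. In the second case it is within $qr_s+\vartheta_s\le r_{s+1}$ of $\hat x(\mu^{s+1})$.

The dual copies now in use mix blocks of $\mu^s$ and $\mu^{s+1}$. So an update with inputs within $r_{s+1}$ has output within $q(r_{s+1}+\vartheta_s)+\vartheta_s\le r_{s+1}$, and within $qr_{s+1}$ if it is up to date. This proves the claim.

By (S), the gradient error in step $s$ thus has norm at most $\varepsilon_s=\sqrt N\chi Mr_s$. By (2),
$$\varepsilon_{s+1}\le q\varepsilon_s+(1-q)\frac{\|p_s\|}{3\rho},\qquad\text{hence}\qquad\varepsilon_{s+1}^2\le q\varepsilon_s^2+(1-q)\frac{\|p_s\|^2}{9\rho^2}.\tag{12}$$
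Put $V_s=F(\mu^s)+2\rho\varepsilon_s^2/(1-q)$. Then (6) and (12) give
$$V_{s+1}\le V_s-\rho\varepsilon_s^2-\|p_s\|^2/(4\rho).\tag{13}$$

Consider an epoch made of steps $a,\dots,b-1$. Put $z=\mu^b$, $\Delta=V_a-V_b$ and $\theta=\sqrt{\Delta/\rho}$. By (13), $\|p_s\|\le2\rho\theta$ and $\varepsilon_s\le\theta$ for these steps. By (12), $\varepsilon_b\le\theta$ too. Hence
$$V_b\le F(z)+\frac{2\Delta}{1-q},\qquad F(\mu^s)\le F(z)+\frac{3\Delta}{1-q}\quad(a\le s\le b).\tag{14}$$

Number the blocks in decreasing order of their last update in the epoch. Let $z^j$ be the dual vector just after the last update of block $j$. It differs from $z$ only in blocks $1,\dots,j-1$. By (7),
$$\operatorname{res}_j(z^j)\le4\theta,\qquad\operatorname{res}_j(z)\le4\theta+L\|z^j-z\|.\tag{15}$$

**Part (a).** Put $Z_j^2=\sum_{i\le j}\operatorname{res}_i(z)^2$. By (5), (14) and (2),
$$L\|z^j-z\|\le2\kappa Z_{j-1}+L\sqrt{\frac{6\Delta}{\delta(1-q)}}\le2\kappa Z_{j-1}+\sqrt\kappa\,\theta .$$
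Thus $Z_j\le3\kappa Z_{j-1}+5\kappa\theta$, and so $Z_N\le\frac52(3\kappa)^N\theta$.

Alternatively, $\|z^j-z\|^2\le\ell_e\sum_s\|p_s\|^2\le4\ell_e\rho^2\theta^2$. With (15) and (2), this gives $Z_N^2\le(32N+\ell_e)\theta^2$.

Using the better of the two bounds, together with (5) and (14),
$$V_b\le\frac{Z_N^2}{2\delta}+\frac{\Delta}{3\rho\delta}\le\frac{A_e\Delta}{\rho\delta}.$$
Hence $V_b\le V_a/(1+\rho\delta/A_e)$. By (4) and the claim, $\operatorname{err}(k)$ is at most a constant times $V_s$ on $(k_s,k_{s+1}]$. This proves (a).

**Part (b).** By (13), $V_s$ converges and $\varepsilon_s\to0$. So $F(\mu^s)$ has a limit $F_\infty$, and $\theta\to0$ along the epochs.

Pass to a subsequence of epochs on which the numbering of the blocks is fixed and $z,z^1,\dots,z^N$ converge. Use the same letters for the limits. Then $F(z^j)=F(z)=F_\infty$. Also $\operatorname{res}_j(z^j)=0$, by (15) and because the normal cone has a closed graph.

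Suppose that $\operatorname{res}_i(z)=0$ for all $i<j$. Then $\langle\nabla F(z),z^j-z\rangle\ge0$, so (3) forces $\hat x(z^j)=\hat x(z)$. Since $\delta=0$, the gradients at $z^j$ and $z$ coincide, and so $\operatorname{res}_j(z)=0$.

By induction, $z$ minimizes $F$, so $F_\infty=0$. Now (4) and $r_s\to0$ give $x^i(k)\to\hat x_0$. ∎

## 7. Proof of Theorem 3

We build a large closed loop along which exact block gradient steps lose very little function value. One extra agent restores this loss with two stale updates per loop. Below, $C,c_0,c_1$ denote positive absolute constants.

**Step 1: a template.** Define $U_0(t)=2t-1$ on $[0,1]$, $U_0=1$ on $[1,8]$, and $U_0(t+8)=-U_0(t)$. Let
$$V_0(t)=U_0(t)\min\{1,\operatorname{dist}(t,[0,1]+8\mathbb Z)\}.$$
Put $U(t)=(U_0(t-i))_{i=0}^7$ and $V(t)=(V_0(t-i))_{i=0}^7$. On each interval $[k,k+1]$ with $k\in\mathbb Z$, exactly one coordinate of $U$ moves, and that coordinate of $V$ vanishes. Every coordinate contributes nonnegatively to $\langle V(t),U(t)-U(s)\rangle$.

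Call $[k,k+1]$ *near* $t$ if its distance from $t$ is at most $\frac14$. Let $\ell$ be the length of the part of the segment from $t$ to $s$ that is not covered by intervals near $t$. Then $\ell\ge|s-t|-\frac54$, and
$$\langle V(t),U(t)-U(s)\rangle\ge\tfrac12\min\{\ell,1\}\qquad(|s-t|\le8).\tag{16}$$
Indeed, if $\ell>0$, take the coordinate that moves on the first interval met that is not near $t$. Its $V$-value at $t$ has modulus at least $\frac14$, and its $U$-value changes by $2\min\{\ell,1\}$.

**Step 2: many scales.** Let $J=\lfloor(N-9)/8\rfloor$. For large $N$ we have $\rho\ge(4/9)^J$.

Let $\varphi$ be continuous, with $\varphi(0)=0$, slope $2$ on each $[2k,2k+1]$, and slope $0$ elsewhere. Put $\varphi_0(t)=t$ and $\varphi_j=\varphi/4^j$ for $j\ge1$. Define
$$y(t)=\big(3^jU(\varphi_j(t))\big)_{j=0}^J,\qquad v(t)=\big(3^jV(\varphi_j(t))\big)_{j=0}^J .$$
Both have period $T=16\cdot4^J$. The curve $y$ is affine on each $[k,k+1]$. Its increments $d_k=y(k+1)-y(k)$ have three properties:

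* $2\le\|d_k\|\le2+4\sum_{j\ge1}(3/4)^j=14$.
* $d_k$ and $d_{k+1}$ have disjoint supports, since the levels $j\ge1$ move only for even $k$.
* Throughout $[k,k+1]$, $v$ vanishes on the support of $d_k$.

Fix a Lipschitz function $\psi$ supported in $[-\frac12,\frac32]$, with $\psi(\theta)=\theta-2$ on $[-\frac14,\frac54]$. For a small $\epsilon>0$ put
$$\Psi(t)=\sum_k\psi(t-k)d_k,\qquad G(t)=v(t)+\epsilon\Psi(t).$$
The function $\Psi$ is bounded and Lipschitz, with absolute constants. If $[k,k+1]$ is near $t$, then $\Psi(t)=(t-k-2)d_k$ on the support of $d_k$. In particular,
$$G(k+\theta)=-\epsilon(2-\theta)d_k\quad\text{on the support of }d_k,\qquad0\le\theta\le1.\tag{17}$$

Let $\lambda=|s-t|\le T/2$ and $\alpha=\log_49\in(1,2)$. Since $\langle v,\dot y\rangle=0$,
$$b(s,t):=\int_t^s\langle G(u)-G(t),\dot y(u)\rangle\,du=\langle v(t),y(t)-y(s)\rangle+\epsilon\int_t^s\langle\Psi(u)-\Psi(t),\dot y(u)\rangle\,du .$$
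The last integrand is bounded, and it equals $(u-t)\|d_k\|^2$ on intervals near $t$. For $\epsilon$ at most a small absolute constant $\epsilon_0<\frac12$, we obtain two bounds.

* If $\lambda\le8$, then (16) at level $0$ gives $b\ge\ell/16+2\epsilon(\lambda-\ell)^2-C\epsilon\ell\ge\epsilon\lambda^2$.
* If $\lambda\ge8$, then $8\le|\varphi(s)-\varphi(t)|\le T/2$. So some level $j\in\{1,\dots,J\}$ has $2\le|\varphi_j(s)-\varphi_j(t)|\le8$, and $\lambda\le10\cdot4^j$. By (16), $b\ge\frac38\,9^j-C\epsilon\lambda\ge c_0\lambda^\alpha$.

Choose $\epsilon\in[\epsilon_0/2,\epsilon_0]$ such that $(1-\rho\epsilon)^\nu=\frac12$ for some integer $\nu$. This is possible because the numbers $(1-2^{-1/\nu})/\rho$ start above $\epsilon_0$, tend to $0$, and have consecutive ratios at least $\frac12$.

Write $m(\lambda)=\min\{\lambda^2,\lambda^\alpha\}$. Level $j$ of $y$ and of $v$ changes by at most $C3^j\min\{1,\lambda/4^j\}$ between $t$ and $s$. Summing squares, and decreasing $c_0$ if necessary, we get
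$$b(s,t)\ge c_0\,m(\lambda),\qquad\|y(s)-y(t)\|^2+\|G(s)-G(t)\|^2\le C\,m(\lambda).\tag{18}$$

**Step 3: the stale agent.** By (17), the loss in one period is
$$\mathcal D=-\int_0^T\langle G,\dot y\rangle\,dt=\tfrac32\epsilon\sum_{k=0}^{T-1}\|d_k\|^2\le CT .$$
Choose $w,z>0$ with $4wz=\mathcal D$ and $2z=\rho(w+z)$. Then $w^2\le CT/\rho\le C9^J\le CT^\alpha$.

A *state* is a pair $a=(t,+)$ with $0\le t\le T/2$, or $a=(t,-)$ with $T/2\le t\le T$. Put
$$\mu_a=(y(t),\ \pm z),\qquad G_a=(G(t),\ \pm z+w\cos(2\pi t/T)).$$
Join the two halves by straight segments at $t=T/2$ and at $t=T\equiv0$. Each segment contributes $2wz$ to $\int\langle G,d\mu\rangle$, so the integral around the loop is zero. Let $\Phi$ be its primitive on the loop, and define
$$\mathcal B(a',a)=\Phi_{a'}-\Phi_a-\langle G_a,\mu_{a'}-\mu_a\rangle .$$

Compute $\mathcal B$ along an arc of duration $\lambda\le T/2$. The coordinates of $y$ contribute $b$. The last coordinate contributes half its squared change, plus a term from each of at most two joining segments. These segments lie at extrema of the cosine, so their terms total at most
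$$Cwz\lambda^2/T^2\le CT^{1-\alpha}m(\lambda)$$
in modulus. Also, the squared change of $w\cos(2\pi t/T)$ is at most $Cw^2\lambda^2/T^2\le Cm(\lambda)$. For large $N$, (18) therefore gives, for distinct states,
$$\mathcal B(a',a)>0,\qquad\mathcal B(a',a)\ge c_1\big(\|\mu_{a'}-\mu_a\|^2+\|G_{a'}-G_a\|^2\big),\tag{19}$$
where we may take $c_1\le1$.

Give each coordinate to one dual agent, and regard $G_a$ as the gradient at $\mu_a$. On $[k,k+1]$, let the agents in the support of $d_k$ update simultaneously $\nu$ times with fresh gradients. By (17), each update multiplies $2-\theta$ by $1-\rho\epsilon$. So they travel exactly from $y(k)$ to $y(k+1)$.

The last agent reads its gradient $w+z$ at state $(0,+)$ and applies it at $(T/2,+)$, moving from $z$ to $-z$. It then reads $-w-z$ at $(T/2,-)$ and applies it at $(T,-)$, returning to $z$. Each read follows that agent's previous update.

This execution is periodic and visits a finite set $\mathcal A$ of states. It uses $8J+9\le N$ coordinates. Pad it with constant coordinates of zero gradient, each updated once per period. Then translate so that every $\mu_a$ is positive. Neither change affects (19).

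**Step 4: a problem with these gradients.** Put $\delta=c_1$ and $M=2/\sqrt{c_1}$. For $x=(x',\zeta)\in\mathbb R^N\times\mathbb R$, let $f(x)=\frac12\|x\|^2$ and $g(x)=-Mx'$. For $a\in\mathcal A$ put
$$x_a=\big((G_a-\delta\mu_a)/M,\ \zeta_a\big),$$
where $\zeta_a>0$ is chosen so that $\mathcal L(x_a,\mu_a)=H-\Phi_a$ for a large constant $H$. Then $\delta\mu_a-g(x_a)=G_a$. Expanding the quadratic $\mathcal L$ and using (19), we get for $a'\ne a$
$$\begin{aligned}\langle\nabla_x\mathcal L(x_a,\mu_a),x_{a'}-x_a\rangle&=\mathcal B(a,a')-\tfrac\delta2\|\mu_{a'}-\mu_a\|^2-\tfrac12\|x_{a'}-x_a\|^2\\&\ge\tfrac14\mathcal B(a,a')-\tfrac12(\zeta_{a'}-\zeta_a)^2 .\end{aligned}$$
As $H\to\infty$, all differences $\zeta_{a'}-\zeta_a$ tend to $0$. Fix $H$ so that all these inner products are positive.

Let $\bar x=(\mathbf 1,\bar\zeta)$, which is a Slater point. For large $\bar\zeta$, the inner products with $\bar x-x_a$ are positive too. Put $X=\operatorname{conv}(\{x_a\}_{a\in\mathcal A}\cup\{\bar x\})$. Increasing $\bar\zeta$ makes $B>\max_a\|\mu_a\|_1$, so the dual projections are inactive.

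The strict inequalities say that $-\nabla_x\mathcal L(x_a,\mu_a)$ lies in the interior of the normal cone of $X$ at $x_a$. Hence $\hat x(\mu_a)=x_a$ and $\nabla F(\mu_a)=G_a$. They also imply that $h(x,\mu_a)=x_a$ for all $x$ near $x_a$. Since $h$ is a contraction, the primal agent reaches $x_a$ exactly after finitely many updates.

After each dual update, deliver the new multipliers and let the primal agent iterate until it reaches $x_a$. This realizes the execution of Step 3, and (R) holds. ∎

## 8. Proof of Proposition 4

Let $0<\delta\le1$ and $\gamma<1/1.9$. Take two scalar primal agents, one dual agent, a bound $B\ge2$, and
$$f=\tfrac12(x_1^2+x_2^2)+0.9\,x_1x_2-x_1,\qquad g=x_1+\delta,\qquad X=[-2,2]\times[-1,1].$$
The Hessian is diagonally dominant. Write $u=\mu-1$. The saddle point is $x=0$, $u=0$. Direct minimization gives
$$\hat x(\mu)=(-0.9\operatorname{sgn}u-u,\ \operatorname{sgn}u)\qquad\text{for }0.4\le|u|\le1.\tag{20}$$

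*Without (R2).* Deliver all messages immediately, and start with $|x_2|\ge0.9$. Let agent 2 idle while agent 1 and the dual agent alternate. By Theorem 2 applied with $x_2$ frozen, $u\to-0.9x_2/(1+\delta)$. So eventually $0.4\le|u|\le1$, with sign opposite to that of $x_2$.

Now let the dual agent idle while both primal agents run. By (20), eventually $|x_2|\ge0.9$ with its sign reversed. Repeat forever. The constraint involves only agent 1, so this is an execution of the algorithm of [1] with $K=0$.

*Without (R1), or without (R3).* Start with $|u|\ge0.4$. By (20) and because $\hat x_1$ is nonincreasing in $\mu$, running the primal agents long enough keeps $|x_1|\ge1$, with sign opposite to that of $u$.

Now let the dual agent update many times, with a primal cycle between consecutive updates. Delay either all its outgoing messages, which violates only (R1), or all its incoming messages, which violates only (R3). In both cases it keeps using values with $|x_1|\ge1$ and the same sign. So eventually $|u|\ge0.4$ with its sign reversed. Deliver the delayed messages and repeat. ∎
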